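# Quantum affine maximally extended $\mathfrak{sl}(2|2)$ and higher kappa-Poincaré algebras by contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beisert, Hecht and Hoare obtained q-deformed maximally extended $\mathfrak{sl}(2|2)$ and its universal R-matrix by contracting $\mathfrak d(2,1;\epsilon)\times\mathfrak{sl}(2)$, and they proposed lifting the contraction to quantum affine algebras. We carry out this lift. The limit is a flat deformation of the affine Poincaré superalgebra. Its universal R-matrix is an ordered product of exponentials, q-exponentials and exponentiated dilogarithms. The same proof contracts any number $N\ge2$ of q-deformed copies of any symmetrisable Kac–Moody algebra $\mathfrak g$ to a quasi-triangular deformation of $\mathfrak g[t]/t^N$. The 3D kappa-Poincaré algebra is the case $N=2$, $\mathfrak g=\mathfrak{sl}(2)$.

## 1 Introduction

The R-matrix of an integrable model usually represents the universal R-matrix of an infinite-dimensional quantum algebra [1]. For quantum affine algebras built on simple Lie algebras, this universal object is a known product over the positive roots [2, 3]. The one-dimensional Hubbard model and AdS/CFT worldsheet scattering fall outside this scheme. Their symmetry is governed by the maximal extension of $\mathfrak{sl}(2|2)$,
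$$\mathfrak{sl}(2)\ltimes\mathfrak{psl}(2|2)\ltimes\mathbb C^3,\tag{1.1}$$
which is not simple. A quantum affine symmetry of the q-deformed Hubbard chain is known [4], but a universal R-matrix is not.

Beisert, Hecht and Hoare [5] showed that the q-deformation of (1.1) and its R-matrix, first found in [6], are contraction limits of those of $\mathfrak d(2,1;\epsilon)\times\mathfrak{sl}(2)$. Their bosonic prototype takes two copies of $\mathfrak{sl}(2)$ to a deformation of the 3D kappa-Poincaré algebra, see also [7, 8]. These algebras carry no spectral parameter, and [5] proposed lifting the contraction to quantum affine algebras.

The lift has since been achieved for classical Lie bialgebras. There it is followed by a second step, a reduction to a deformed loop algebra of $\mathfrak u(2|2)$ [9–11]. The recent papers [11, 12] describe the quantum version of this procedure as a task for the future. The theory of Etingof and Kazhdan [13] quantises Lie bialgebras abstractly, but it does not supply closed formulas for the generators or the R-matrix.

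The method of [5] is to inspect every relation and every factor of the R-matrix. In the affine case there are infinitely many root vectors, and the imaginary roots involve the inverse of a Cartan matrix that degenerates in the limit. We replace inspection by a general argument. The leading pole of a divergent expression would be a singular vector of the contracted Lie algebra, and the invariant form excludes such vectors.

**Results.** Let $\hbar$ be a formal parameter, let $N\ge2$, and let the strengths $\epsilon_1,\dots,\epsilon_N$ tend to zero as prescribed in (2.4). We consider
$$\bigotimes_{a=1}^N\mathrm U_{\epsilon_a\hbar}(\mathfrak g)\tag{1.2}$$
for any symmetrisable Kac–Moody algebra $\mathfrak g$. For $0\le M\le N$ we also consider
$$\bigotimes_{a\le M}\mathrm U_\hbar\big(\widehat{\mathfrak d}(2,1;\epsilon_a)\big)\otimes\bigotimes_{a>M}\mathrm U_{\epsilon_a\hbar}\big(\widehat{\mathfrak{sl}}(2)\big),\tag{1.3}$$
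where a hat denotes the untwisted affinisation, together with the version of (1.3) without hats. We prove three statements.

1. In explicit generators, these Hopf algebras have a contraction limit. For (1.2) it is a flat deformation of the enveloping algebra of $\mathfrak g[t]/t^N$. For (1.3) it is a flat deformation of the enveloping algebra of (4.3) at $\epsilon=0$, which combines $\widehat{\mathfrak{sl}}(2)[t]/t^N$ with $M$ loop algebras of $\mathfrak{psl}(2|2)$.
2. The universal R-matrix has a finite limit, which makes the contracted Hopf algebra quasi-triangular.
3. For (1.2) with $\mathfrak g$ of finite or untwisted affine type, this limit is the product (2.21). For (1.3) it is the product (4.9).

The three contractions of [5] are the non-affine cases $N=2$, $M=0,1,2$. The lift proposed there is the affine case with $N=2$. We do not treat the subsequent reduction.

In sec. 2 we contract (1.2), with proofs that also apply to superalgebras. In sec. 3 we compare with the kappa-Poincaré algebra. In sec. 4 we turn to (1.3), and sec. 5 lists what remains open.

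## 2 Deformation of truncated current algebras as a contraction

A sum of $N$ copies of $\mathfrak g$ consists of the $\mathfrak g$-valued functions on $N$ points. When the points collide it becomes $\mathfrak g[t]/t^N$, a limit familiar from Gaudin models [14]. We shall perform this collision on quantum algebras.

We write $\mathcal O=\mathbb C[[\epsilon]]$, $\mathbb K=\mathbb C((\epsilon))$ and $q=e^\hbar$. Commutators and tensor products are graded. Quantum algebras and their tensor products are completed in $\hbar$. As in [5], we set
$$[n]_\kappa=\frac{1-e^{n\kappa}}{1-e^\kappa},\qquad \exp_\kappa X=\sum_{n\ge0}\frac{X^n}{[1]_\kappa\cdots[n]_\kappa}.$$

### 2.1 Hopf algebra

**Quantum algebras.** Let $\mathfrak a=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be a symmetrisable Kac–Moody algebra over $\mathbb K$, or one of the superalgebras $\mathfrak d$, $\widehat{\mathfrak d}$ of sec. 4.1. Its invariant form satisfies $(\alpha_i,\alpha_j)=d_ia_{ij}$. Its Casimir tensor has components $\Omega_0\in\mathfrak h\otimes\mathfrak h$ and $\Omega_\gamma\in\mathfrak a_\gamma\otimes\mathfrak a_{-\gamma}$.

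The Hopf algebra $\mathrm U_\hbar(\mathfrak a)$ is generated by the primitive elements $h\in\mathfrak h$ and by $E_i,F_i$, with
$$[h,E_i]=\alpha_i(h)E_i,\qquad[h,F_i]=-\alpha_i(h)F_i,\qquad[E_i,F_j]=\delta_{ij}\frac{\sinh(\hbar d_iH_i)}{\sinh(\hbar d_i)},\tag{2.1}$$
$$\Delta E_i=E_i\otimes1+q^{-d_iH_i}\otimes E_i,\qquad\Delta F_i=F_i\otimes q^{d_iH_i}+1\otimes F_i.\tag{2.2}$$
The $E_i$ generate a subalgebra $\mathrm U^+$ and the $F_i$ a subalgebra $\mathrm U^-$. The remaining relations are the radical of the Drinfel'd pairing between $\mathrm U^+$ and $\mathrm U^-$. Replacing $d_i$ by $\epsilon_ad_i$ gives $\mathrm U_{\epsilon_a\hbar}$ and divides the invariant form of the Lie algebra by $\epsilon_a$.

We use three known facts.

- **(F1)** The weight spaces of $\mathrm U^\pm$ are free over $\mathbb K[[\hbar]]$, and $\mathrm U^\pm/\hbar\mathrm U^\pm=\mathrm U(\mathfrak n^\pm)$. Multiplication identifies $\mathrm U_\hbar(\mathfrak a)$ with the completion of $\mathrm U^+\otimes\mathrm U(\mathfrak h)\otimes\mathrm U^-$.
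- **(F2)** The canonical element of the pairing has the expansion $\Theta=1+2\hbar\sum_{\gamma>0}\Omega_\gamma+O(\hbar^2)$. It is a formal sum over weights, and $\mathcal R=\Theta\,q^{\Omega_0}$ satisfies, weight by weight,
$$\mathcal R\,\Delta(x)=\Delta^{\rm cop}(x)\,\mathcal R,\qquad(\Delta\otimes1)\mathcal R=\mathcal R_{13}\mathcal R_{23},\qquad(1\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12}.\tag{2.3}$$
- **(F3)** In untwisted affine type, $\mathrm U^+$ contains mutually commuting homogeneous elements whose classical limits form bases of the imaginary root spaces $\mathfrak a_{n\delta}$, $n>0$. The same holds for $\mathrm U^-$.

For (F1) and (F2) see [1, 15] in the bosonic case and [16, 17] for the superalgebras. The elements in (F3) are the modes of the Cartan currents in Drinfel'd's second realisation, rescaled by central group-like elements, see [18] and, for $\widehat{\mathfrak d}$, [19]. We need (F3) only for the form of the imaginary factor (2.18). The statements pass from $\mathbb C$ to $\mathbb K$ because they involve only a finitely generated subfield, which embeds in $\mathbb C$.

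**Contraction.** Choose distinct points $t_1,\dots,t_N\in\epsilon\mathcal O$. Put $p(t)=\prod_a(t-t_a)$ and $\mathcal A=\mathcal O[t]/(p)$, and choose a unit $w\in\mathcal A$. We define the deformation strengths by
$$\epsilon_a=\eta(t_a),\qquad\eta=p'/w\in\mathcal A.\tag{2.4}$$
They determine a functional on $\mathcal A$,
$$\langle f\rangle=\sum_a\frac{f(t_a)}{\epsilon_a}=\sum_a\operatorname*{Res}_{t=t_a}\frac{fw\,dt}{p}.\tag{2.5}$$
By Lagrange interpolation, $\langle f\rangle$ is the coefficient of $t^{N-1}$ in the remainder of $fw$ modulo $p$. Hence the poles in $\epsilon$ cancel and $\langle f\rangle\in\mathcal O$.

The pairing $\langle fg\rangle$ is perfect over $\mathcal O$. Indeed, for $w=1$ its matrix in the basis $1,t,\dots,t^{N-1}$ is anti-triangular with ones on the anti-diagonal, and multiplication by $w$ is invertible. Let $\tau_k$ be the basis dual to $t^k$. At $\epsilon=0$ the ring $\mathcal A$ becomes $\mathbb C[t]/t^N$, and
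$$\langle f\rangle=\operatorname*{Res}_{t=0}\frac{fw\,dt}{t^N},\qquad\eta=\frac{Nt^{N-1}}{w},\qquad\eta^2=0.\tag{2.6}$$

Let $\mathrm U$ be the algebra (1.2). For a family of elements $x_a$, one in each factor, we define modes $x[f]$ and a current $\mathsf x$:
$$x[f]=\sum_af(t_a)\,x_a,\qquad\mathsf x=\sum_{k=0}^{N-1}x[t^k]\,\tau_k,\qquad\mathsf x(t_a)=\epsilon_ax_a.\tag{2.7}$$
The last identity follows from $\sum_kt_b^k\tau_k(t_a)=\epsilon_a\delta_{ab}$, which restates the duality of the two bases. Products and tensor products of currents are always taken at the same $t$. The generators that we keep finite are $E_i[f]$, $F_i[f]$ and $h[f]$, with $f\in\mathcal A$ and $h$ in the complex Cartan subalgebra of $\mathfrak g$.

**Limit.** We insert (2.7) into (2.1) and (2.2). The $h[f]$ are primitive and commute, and
$$\begin{gathered}{}[h[f],E_i[g]]=\alpha_i(h)E_i[fg],\qquad[h[f],F_i[g]]=-\alpha_i(h)F_i[fg],\\ [E_i[f],F_j[g]]=\delta_{ij}\Big\langle fg\,\frac{\eta}{\sinh(\hbar d_i\eta)}\,\sinh(\hbar d_i\mathsf H_i)\Big\rangle,\end{gathered}\tag{2.8}$$
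$$\Delta E_i[f]=E_i[f]\otimes1+\big\langle f\,q^{-d_i\mathsf H_i}\otimes\mathsf E_i\big\rangle,\qquad\Delta F_i[f]=\big\langle f\,\mathsf F_i\otimes q^{d_i\mathsf H_i}\big\rangle+1\otimes F_i[f].\tag{2.9}$$
These relations are exact in $\epsilon$. At each order in $\hbar$ they are polynomial in the generators, with coefficients in $\mathcal O$. At $\epsilon=0$ the fraction in (2.8) becomes $1/(\hbar d_i)$, because it is even in $\eta$.

**Parameters.** For scalars $c_a\in\mathbb K((\hbar))$, equation (2.7) gives
$$\sum_ac_a\epsilon_a\,x_a\otimes y_a=\sum_{k,l}G_{kl}\,x[t^k]\otimes y[t^l],\qquad G_{kl}=\sum_a\frac{c_a\tau_k(t_a)\tau_l(t_a)}{\epsilon_a}.\tag{2.10}$$
*The matrix $G$ lies in $\mathrm{GL}_N(\mathcal O[[\hbar]])$ if and only if $c_a=c(t_a)$ for a unit $c\in\mathcal A[[\hbar]]$.*

To see this, note that $G$ has entries in $\mathcal O[[\hbar]]$ exactly when the functional $f\mapsto\sum_ac_af(t_a)/\epsilon_a$ takes values there. By perfectness this means that the functional is $\langle cf\rangle$ for some $c\in\mathcal A[[\hbar]]$. Then $G$ is the matrix of $\langle cfg\rangle$, which is invertible exactly when $c$ is.

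Applied to $\Omega_0$, this shows that the tuning (2.4) is forced. For given points $t_a$, no other strengths make the Casimir tensor finite and non-degenerate in the limit.

### 2.2 Absence of divergences

The relations above do not yet guarantee a limit of the correct size. Reordering raising operators uses the Serre relations, and this might produce poles in $\epsilon$. We now exclude such poles, both in the algebra and in the R-matrix.

**Assumptions.** Let $\mathrm U$ be any finite tensor product of algebras satisfying (F1) and (F2). Suppose we are given finitely many homogeneous raising generators in $\mathrm U^+$, finitely many homogeneous lowering generators in $\mathrm U^-$, and an $\mathcal O$-lattice $\mathfrak k^0$ in the Cartan subalgebra. Let $\Lambda^+$ and $\Lambda^-$ be the $\mathcal O[[\hbar]]$-algebras generated by the first two sets, and put $\Lambda^0=\mathrm U(\mathfrak k^0)[[\hbar]]$. We assume the following.

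- **(A1)** The classical limits of the generators lie in the underlying Lie algebra. They generate Lie algebras $\mathfrak k^\pm$ over $\mathcal O$, and $\mathfrak k=\mathfrak k^-\oplus\mathfrak k^0\oplus\mathfrak k^+$ is an $\mathcal O$-form of the underlying Lie algebra.
- **(A2)** The degree is the eigenvalue of $\operatorname{ad}\rho$ for some $\rho\in\mathfrak k^0$, and it is a positive integer on every simple root. The invariant form is a perfect $\mathcal O$-valued pairing between the parts of $\mathfrak k$ of degrees $n$ and $-n$, for all $n$.
- **(A3)** The $\mathcal O$-spans of the raising and of the lowering generators are stable under $\operatorname{ad}\mathfrak k^0$. The commutator of a raising with a lowering generator lies in $\Lambda^+\Lambda^0+\Lambda^0\Lambda^-$.
- **(A4)** The coproduct of a raising generator lies in $\Lambda^+\Lambda^0\otimes\Lambda^+\Lambda^0$. That of a lowering generator lies in $\Lambda^0\Lambda^-\otimes\Lambda^0\Lambda^-$.

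These hold for (1.2) with the generators $E_i[t^k]$ and $F_i[t^k]$. Here $\mathfrak k=\mathfrak g\otimes\mathcal A$, the form is $(x[f],y[g])=(x,y)\langle fg\rangle$, and $\rho=h[1]$ with $\alpha_i(h)=1$ for all $i$. Assumptions (A3) and (A4) are (2.8) and (2.9).

**Regular elements.** Choose homogeneous bases $x_b$ of $\mathfrak k^+$ and $y_b$ of $\mathfrak k^-$, and lift them to Lie polynomials over $\mathcal O$ in the generators. By (F1), the ordered monomials in the $x_b$, a basis of $\mathfrak k^0$ and the $y_b$, taken in this order, form a topological basis of $\mathrm U$ over $\mathbb K[[\hbar]]$.

We call an element of $\mathrm U$, or of a tensor power of $\mathrm U$, *regular* if all its coefficients lie in $\mathcal O[[\hbar]]$. Let $\Lambda\subset\mathrm U$ be the module of regular elements, and put $\bar{\mathfrak k}=\mathfrak k/\epsilon\mathfrak k$. We write $\pi$ for the projection that deletes all monomials containing some $y_b$, both in $\mathrm U$ and in the classical enveloping algebras.

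An element $u$ that is not regular can be written as
$$u=u'+\hbar^ku_k+O(\hbar^{k+1}),$$
where $u'$ is regular and $u_k$ has a pole of some order $j\ge1$ in $\epsilon$. We call $\theta=(\epsilon^ju_k)|_{\epsilon=0}$ the *leading pole* of $u$. It is a non-zero element of $\mathrm U(\bar{\mathfrak k})$ or of a tensor power of it.

**Singular vectors.** *Let $\theta\in\mathrm U(\bar{\mathfrak k}^+)$ have positive degree. If $\pi(y\theta)=0$ for every lowering generator $y$, then $\theta=0$.*

The hypothesis says that the generators annihilate $\theta$ in the module $\mathrm U(\bar{\mathfrak k})/\mathrm U(\bar{\mathfrak k})\bar{\mathfrak k}^-$. Hence $\pi([y,\theta])=0$ for every $y\in\bar{\mathfrak k}^-$.

Suppose $\theta\ne0$, and let $S$ be its top symbol in the graded symmetric algebra. At the same filtration order, the symbol of $[y,\theta]$ is $\sum_b[y,x_b]\,\partial S/\partial x_b$. Take $y$ of degree $-m$ and extract the terms linear in $\bar{\mathfrak k}^0$:
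$$\sum_{\deg x_b=m}[y,x_b]\otimes\frac{\partial S}{\partial x_b}=0.$$
Pair the first factor with $\rho$. Invariance of the form gives $([y,x_b],\rho)=-m\,(y,x_b)$. By (A2) the form stays non-degenerate at $\epsilon=0$, so all derivatives of $S$ vanish. This is impossible in positive degree.

**Algebra.** By (A3), elements of $\Lambda^0$ can be moved through $\Lambda^\pm$. Exchanging a raising with a lowering generator produces extra words in which the sum of the absolute values of the degrees is smaller. Induction on this sum shows that $\Lambda^+\Lambda^0\Lambda^-$ is closed under multiplication.

We now show by induction on $n$ that every $u\in\Lambda^+$ of degree $n$ is regular. Suppose that $u$ is not. Its regular part $u'$ is a combination of monomials in the $x_b$, so $u-u'\in\Lambda^+$. For a lowering generator $y$, the element $\pi(y(u-u'))$ lies in $\Lambda^+\Lambda^0$ and has degree less than $n$. It is therefore regular.

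The coefficient of $\hbar^k$ in this element is the classical expression $\pi(yu_k)$. Multiplying by $\epsilon^j$ and setting $\epsilon=0$ gives $\pi(y\theta)=0$. This holds for all $y$, so $\theta=0$, a contradiction. Exchanging raising and lowering generators shows that $\Lambda^-$ is regular as well.

Thus $\Lambda$ is the $\hbar$-adic closure of $\Lambda^+\Lambda^0\Lambda^-$. It is an algebra, and by (A4) a bialgebra. It has an antipode because it is a flat deformation of the Hopf algebra $\Lambda/\hbar\Lambda=\mathrm U(\mathfrak k)$. The contraction limit is the Hopf algebra
$$\mathrm K=\Lambda/\epsilon\Lambda.$$
As a module it equals $\mathrm U(\bar{\mathfrak k})[[\hbar]]$, and $\mathrm K/\hbar\mathrm K=\mathrm U(\bar{\mathfrak k})$. This proves statement 1 under (A1)–(A4).

The Serre relations of $\mathrm K$ are determined recursively by the mixed commutators. A polynomial $u$ of positive degree in the raising generators vanishes exactly when $\pi(yu)=0$ for all lowering generators $y$, as one sees from its lowest order in $\hbar$.

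**R-matrix.** The factor $q^{\Omega_0}$ is regular by (A2). For $\Theta$ we use the recursion that underlies its uniqueness [2, 15]. For a lowering generator $y$, equation (2.3) gives
$$\Theta\,\Delta'(y)=\Delta^{\rm cop}(y)\,\Theta,\qquad\Delta'(y)=q^{\Omega_0}\Delta(y)\,q^{-\Omega_0}.\tag{2.11}$$
Both $\Delta^{\rm cop}(y)$ and $\Delta'(y)$ are regular, and their second legs have non-positive degree. Let $Y$ and $Y'$ be their components whose second leg has degree zero. Both equal $y\otimes1$ modulo $\hbar$.

Let $\Theta_n$ be the component of $\Theta$ of degree $(n,-n)$. We have $\Theta_0=1$. Assume that $\Theta_0,\dots,\Theta_{n-1}$ are regular. The terms of (2.11) whose second leg has degree $-n$ then show that $\Theta_nY'-Y\Theta_n$ is regular.

A leading pole $\theta$ of $\Theta_n$ would therefore satisfy $[y\otimes1,\theta]=0$ for all $y$. Expanding its second leg in a basis, we would obtain non-zero singular vectors in the first leg. Hence $\Theta_n$ is regular.

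The identities (2.3) have finitely many terms in each multi-degree. They therefore hold over $\mathcal O[[\hbar]]$ and survive at $\epsilon=0$. This proves statement 2 under (A1)–(A4).

### 2.3 Universal R-matrix

We next factorise $\Theta$. We derive the product form of the individual R-matrices directly, so that $\widehat{\mathfrak d}$ is included. For bosonic algebras that form is known [2, 3]. Our derivation borrows slope subalgebras from Neguţ [20] and unique ordered products from wall-crossing [21].

**Ordered product.** All factors of $\mathrm U$ are graded by a common root lattice $\Gamma$, and we take the bases of sec. 2.2 to be homogeneous for this grading. Choose an injective homomorphism $\ell:\Gamma\to\mathbb R$. The *slope* of a positive weight $\nu$ is $\ell(\nu)/\deg\nu$. Two weights have equal slope exactly when they lie on one ray.

Any series $Z=1+\sum_{\nu>0}Z_\nu$ in a $\Gamma$-graded algebra is uniquely a product of factors $Z^\sigma$, with $\sigma$ increasing from left to right, such that $Z^\sigma-1$ contains only weights of slope $\sigma$. Indeed, $Z^\sigma_\nu$ must equal $Z_\nu$ minus a sum of products of components of lower degree.

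This recursion shows that every factor $\Theta^\sigma$ is regular. By uniqueness, $\Theta^\sigma$ is the product of the corresponding factors of the $N$ individual algebras.

**A single algebra.** In this paragraph and the next we work in one algebra $\mathrm U_\hbar(\mathfrak a)$, over the field $\mathbb L=\mathbb K((\hbar))$. Fix $\sigma$. Call a weight $\nu$ *low*, *level* or *high* according as $\ell(\nu)-\sigma\deg\nu$ is negative, zero or positive. For $\mathrm U^-$ we apply these terms to the opposite weight.

For $x\in\mathrm U^+$ we have $\Delta x=\sum x'q^{-h_\nu}\otimes x''$, where $h_\nu\in\mathfrak h$ is dual to the weight $\nu$ of $x''$. Put $\underline\Delta x=\sum x'\otimes x''$. This is a homomorphism into the twisted tensor product, in which moving $1\otimes x$ of weight $\mu$ to the right of $x'\otimes1$ of weight $\nu$ gives an extra factor $q^{-(\mu,\nu)}$. By (2.3),
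$$(\underline\Delta\otimes1)\Theta=\Theta_{13}\Theta_{23}.\tag{2.12}$$
Collect the factors of smaller and larger slope, so that $\Theta=\Theta^<\Theta^\sigma\Theta^>$. Then
$$\Theta_{13}\Theta_{23}=\Theta^<_{13}\,Z\,\Theta^>_{23},\qquad Z=\Theta^\sigma_{13}\Theta^>_{13}\Theta^<_{23}\Theta^\sigma_{23}.\tag{2.13}$$
Factorise $Z=Z^<Z^\sigma Z^>$ with respect to the total weight of the first two legs. Uniqueness gives $(\underline\Delta\otimes1)\Theta^\sigma=Z^\sigma$.

The series $Z$, and hence its factors, lie in the subalgebra where the first leg is never low and the second is never high. On this subalgebra, the projection onto terms with both legs level is a homomorphism. It sends $Z^<$, $Z^>$, $\Theta^>_{13}$ and $\Theta^<_{23}$ to 1. Writing $\Delta_\sigma$ for $\underline\Delta$ followed by this projection, we find
$$(\Delta_\sigma\otimes1)\Theta^\sigma=\Theta^\sigma_{13}\Theta^\sigma_{23}.\tag{2.14}$$

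Let $\mathrm U^+_\sigma$ be the subalgebra of level weights. Let $\mathcal B\subset\mathrm U^+_\sigma$ consist of those $x$ for which $\underline\Delta x$ has no low first leg. It is a subalgebra on which $\Delta_\sigma$ is multiplicative, and we have just seen that it contains the first legs of $\Theta^\sigma$. Let $J\subset\mathrm U^+_\sigma$ be the ideal spanned by level products $uu'$ with $u$ low. The last identity in (2.3) gives analogous spaces $\mathcal B^-,J^-\subset\mathrm U^-$.

By (2.12), the product of $\mathrm U^-$ is dual to $\underline\Delta$. Thus $\mathcal B$ is orthogonal to $J^-$, and likewise $\mathcal B^-$ is orthogonal to $J$. Moreover, $\Theta_\nu-\Theta^\sigma_\nu\in J\otimes J^-$ for level $\nu$.

Since $\Theta$ is the canonical element, pairing its second leg with $x\in\mathrm U^+_\sigma$ returns $x$. Consequently, pairing with $\Theta^\sigma$ defines a map $P:\mathrm U^+_\sigma\to\mathcal B$ that fixes $\mathcal B$, kills $J$ and satisfies $x-Px\in J$. The first legs of $\Theta^\sigma$ therefore span $\mathcal B$, and
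$$\mathcal B\cong\mathrm U^+_\sigma/J\tag{2.15}$$
as algebras. By (2.14), $\Delta_\sigma$ maps $\mathcal B$ to $\mathcal B\otimes\mathcal B$.

**Individual factors.** Take any lifts of the classical root vectors and order them by increasing slope. An ordered monomial of level weight that contains a non-level root vector begins with a low one, so it lies in $J$. By (F1) and (2.15), $\mathcal B$ is spanned by the images of the ordered monomials in level root vectors. In particular, $\Theta^\sigma=1$ if the ray contains no root.

Suppose the ray contains a real root $\gamma$. For the superalgebras this means any root other than $n\delta$. Then $\gamma$ is the only root on the ray, and it has multiplicity one. Thus $\mathcal B$ is spanned by the powers of one element $e$, with $e^2=0$ if $\gamma$ is odd. Write $\Theta^\sigma=\sum_ne^n\otimes v_n$. The term $X_\gamma=e\otimes v_1$ is non-zero by (F2).

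The element $e$ is primitive for $\Delta_\sigma$. For even $\gamma$, the coefficient of $e^{n-1}\otimes e$ in $\Delta_\sigma e^n$ is $[n]_{-(\gamma,\gamma)\hbar}\ne0$. Hence $e^n\neq0$, and (2.14) gives $[n]_{-(\gamma,\gamma)\hbar}\,v_n=v_{n-1}v_1$. For both parities,
$$\Theta^\sigma=\exp_{-(\gamma,\gamma)\hbar}X_\gamma.\tag{2.16}$$

Now suppose that $\mathfrak a$ is untwisted affine and the ray contains $\delta$. Choosing the lifts as in (F3), we see that $\mathcal B$ and $\mathcal B^-$ are commutative. The twist is trivial because $(\delta,\delta)=0$. We may therefore write $\Theta^\sigma=\exp\sum_nX_{n\delta}$, and by (2.14) the first legs of $X_{n\delta}$ are primitive.

In a connected graded commutative Hopf algebra of characteristic zero, the primitive elements inject into the indecomposables [22]. Hence the rank of the tensor $X_{n\delta}$ is at most the multiplicity of $n\delta$.

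**Root vectors.** We return to the tensor product and label the factors of $\Theta$ by roots. For a real root $\gamma$, or for $\gamma=n\delta$, put $X_\gamma=\sum_aX_{\gamma,a}$. This tensor is regular, because it is a component of the logarithm of a factor of $\Theta$. By (F2) it equals $2\hbar\,\Omega_\gamma+O(\hbar^2)$.

Let $m$ be the rank of the root space $\mathfrak k_\gamma$. In the basis of ordered monomials, $X_\gamma/2\hbar$ is a matrix over $\mathcal O[[\hbar]]$. Its rank is at most $m$, and by (A2) it has an invertible $m\times m$ block. It therefore equals the product of the corresponding columns, the inverse of the block and the corresponding rows. Thus
$$X_\gamma=2\hbar\sum_{b=1}^mu_b\otimes u'_b,\tag{2.17}$$
where the $u_b$ and $u'_b$ are regular and reduce at $\hbar=0$ to dual bases of $\mathfrak k_{\pm\gamma}$. Because the $u_b$ extend to a basis of the weight space of $\Lambda^+$, they form a basis of the module $W$ of all regular elements in the $\mathbb L$-span of the first legs of $X_\gamma$. The same holds for the $u'_b$ and the second legs.

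For $\gamma=n\delta$ we call these elements $I_{n,b}$ and $I_{-n,b}$. The positive modes commute among themselves, as do the negative ones, and
$$\Theta^\delta=\exp\Big[2\hbar\sum_{n\ge1}\sum_bI_{n,b}\otimes I_{-n,b}\Big].\tag{2.18}$$

For a real root $\gamma$ of $\mathfrak g$, the first legs are spanned by the elements $e=e_a$ of the $N$ factors. Choose $h$ with $\gamma(h)=1$. Then $\operatorname{ad}h[f]$ multiplies $e_a$ by $f(t_a)$ and preserves $W$. This makes $W$ a module over $\mathcal A[[\hbar]]$, with $W/\hbar W=\mathfrak g_\gamma\otimes\mathcal A$.

By Nakayama's lemma, $W$ has a single generator $\sum_aE_{\gamma,a}$, where $E_{\gamma,a}\in\mathbb Le_a$. In other words, the modes $E_\gamma[t^k]$ form a basis of $W$. We define $F_{\gamma,a}$ in the same way from the second legs.

In the $a$-th factor we have $(\gamma,\gamma)=2d_\gamma\epsilon_a$, with a number $d_\gamma\neq0$. Write
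$$X_{\gamma,a}=2c_a\sinh(\hbar d_\gamma\epsilon_a)\,E_{\gamma,a}\otimes F_{\gamma,a}.$$
By (2.17), the matrix of $X_\gamma/2\hbar$ in the modes is invertible over $\mathcal O[[\hbar]]$. Since $\sinh(\hbar d_\gamma\eta)/(\hbar\eta)$ is a unit, the criterion after (2.10) shows that the $c_a$ are the values of a unit of $\mathcal A[[\hbar]]$. We absorb this unit into $F_\gamma$, so that $c_a=1$.

**Limit.** The logarithm of the q-exponential is [23]
$$\log\exp_\kappa X=\sum_{n\ge1}\frac{(1-e^\kappa)^n}{n(1-e^{n\kappa})}X^n.$$
We apply it to (2.16), sum over $a$, and use (2.5) and (2.7). This gives the exact formula
$$\log\Theta^\gamma=\sum_{n\ge1}\Big\langle\frac{\eta}{2n\sinh(n\hbar d_\gamma\eta)}\Big(\frac{2\sinh(\hbar d_\gamma\eta)}{\eta}\Big)^{2n}(\mathsf E_\gamma\otimes\mathsf F_\gamma)^n\Big\rangle.\tag{2.19}$$
The coefficients are even in $\eta$, and $\eta^2=0$ at $\epsilon=0$. In the limit, therefore,
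$$\Theta^\gamma=\exp\Big[\frac1{2\hbar d_\gamma}\operatorname*{Res}_{t=0}\frac{w\,dt}{t^N}\operatorname{Li}_2\big(4\hbar^2d_\gamma^2\,\mathsf E_\gamma(t)\otimes\mathsf F_\gamma(t)\big)\Big].\tag{2.20}$$
This holds for the real roots of every symmetrisable Kac–Moody algebra.

Let $h_j$ and $h^j$ be dual bases of the Cartan subalgebra of $\mathfrak g$. In finite and untwisted affine type we conclude that
$$\mathcal R=\Big[\prod^{\rightarrow}_\gamma\Theta^\gamma\Big]\exp\Big[\hbar\sum_j\langle\mathsf h_j\otimes\mathsf h^j\rangle\Big].\tag{2.21}$$
The product runs by increasing slope over the positive real roots and, in affine type, over $\delta$. Its factors are (2.20) and (2.18). This proves statement 3 for (1.2).

The root vectors in (2.21) reduce to bases of $\bar{\mathfrak k}^\pm$, so they are Poincaré–Birkhoff–Witt generators of $\mathrm K$. They can be found from linear equations. Up to scale, $E_{\gamma,a}$ is the only element of weight $\gamma$ whose coproduct has no low first leg. The $I_{n,b}$ span the primitive elements of weight $n\delta$ in the algebras $\mathcal B$ of the $N$ factors.

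## 3 Relation to kappa-Poincaré

### 3.1 Comparison

Take $N=2$, $t_1=\epsilon$, $t_2=0$ and $w=1+\xi(\epsilon-t)$. Then $\epsilon_1=\epsilon$ and $\epsilon_2=-\epsilon+\xi\epsilon^2+\dots$, which is the tuning of [5]. The generators used there are $x_{\rm A}=x[1]$ and $x_{\rm C}=x[t]$. At $\epsilon=0$ we have
$$\langle1\rangle=-\xi,\qquad\langle t\rangle=1,\qquad\mathsf x=x_{\rm C}+t\,(x_{\rm A}+\xi x_{\rm C}).\tag{3.1}$$
Thus $-\xi$ is the limit of $\sum_a1/\epsilon_a$.

For $\mathfrak g=\mathfrak{sl}(2)$, relations (2.8) and (2.9) become those of the algebra $\mathrm K_\xi(\mathfrak{iso}(3))$ of [5]. For example,
$$\Delta E_{\rm A}=E_{\rm A}\otimes1+q^{-H_{\rm C}}\otimes E_{\rm A}-\hbar(H_{\rm A}+\xi H_{\rm C})\,q^{-H_{\rm C}}\otimes E_{\rm C}.$$
With $X=E_{\rm C}\otimes F_{\rm C}$, the exponent in (2.20) is
$$-\frac{\xi}{2\hbar}\operatorname{Li}_2(4\hbar^2X)-\frac{\log(1-4\hbar^2X)}{2\hbar X}\big(E_{\rm A}\otimes F_{\rm C}+E_{\rm C}\otimes F_{\rm A}+2\xi X\big).\tag{3.2}$$
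This agrees with [5]. The logarithms and the dilogarithm found there are parts of a single residue. For general $N$, derivatives of $\operatorname{Li}_2$ up to order $N-1$ occur.

### 3.2 Classical limit

By (F2), the contracted R-matrix is $1+2\hbar r+O(\hbar^2)$ with
$$r=\tfrac12\Omega_0+\sum_{\gamma>0}\Omega_\gamma,$$
where $\Omega$ is now the Casimir tensor of $\bar{\mathfrak k}$. For $\mathfrak g=\widehat{\mathfrak{sl}}(2)$ and $N=2$, the algebra $\bar{\mathfrak k}$ is the affine Poincaré algebra of [10], with two central charges and two degree derivations. The tensor $r$ is its standard trigonometric r-matrix. The additional twists used in [9, 10] to prepare the reduction are not included.

## 4 Affine maximally extended $\mathfrak{sl}(2|2)$ from $\widehat{\mathfrak d}(2,1;\epsilon)\times\widehat{\mathfrak{sl}}(2)$

We now verify (A1)–(A4) for (1.3). We describe the affine case. The non-affine case follows by omitting the node 0, the loop variable, the central charge and the derivation.

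### 4.1 Affine Lie superalgebra

The superalgebra $\mathfrak d$ depends on three non-zero parameters with $s_1+s_2+s_3=0$. It is spanned by three commuting $\mathfrak{sl}(2)$ triplets $T_1,T_2,T_3$ and by odd generators $Q$ in the product of their doublets. Up to numerical invariant tensors,
$$\{Q,Q\}=s_1T_1+s_2T_2+s_3T_3.$$
The invariant form is $1/s_i$ times the trace form on $T_i$. On the $Q$ it is numerical and non-degenerate.

The affinisation $\widehat{\mathfrak d}$ is spanned by $\mathfrak d[z,z^{-1}]$, a central element $c$ and $D=z\partial_z$. We use simple roots $\alpha_0,\dots,\alpha_3$, of which only $\alpha_2$ is odd, with
$$a_{ij}=\begin{pmatrix}2&0&-1&0\\0&2&-1&0\\s_2&s_1&0&s_3\\0&0&-1&2\end{pmatrix},\qquad d_i=(s_2,\ s_1,\ -1,\ s_3).\tag{4.1}$$
The positive root of $T_2$ is $\beta=\alpha_1+2\alpha_2+\alpha_3$, and $\delta=\alpha_0+\beta$. The coroot $H_{\rm B}$ of $\beta$ satisfies
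$$2H_2=s_1H_1-s_2H_{\rm B}+s_3H_3.\tag{4.2}$$

The elements $T_2z^n$, $D$ and $H_\delta=H_0+H_{\rm B}=c/s_2$ span a copy of $\mathfrak g=\widehat{\mathfrak{sl}}(2)$ with simple roots $\alpha_0$ and $\beta$. The form restricts to $1/s_2$ times its standard form.

In the factors with $a\le M$ we put
$$(s_1,s_2,s_3)=(\lambda_a,\ \epsilon_a,\ -\lambda_a-\epsilon_a),\qquad\lambda_a\in\mathbb C^\times.$$
Formula (1.3) is the case $\lambda_a=1$. General $\lambda_a$ gives each copy of $\mathfrak{psl}(2|2)$ its own deformation parameter. Note that $s_1$ and $s_3$ are units of $\mathcal O$.

Let $\mathfrak m_a$ be the $\mathcal O$-span of $T_1z^n$, $T_3z^n$ and $Qz^n$ in the $a$-th factor, and define
$$\mathfrak k=(\mathfrak g\otimes\mathcal A)\oplus\mathfrak m_1\oplus\dots\oplus\mathfrak m_M.\tag{4.3}$$
The first summand preserves each $\mathfrak m_a$. The component of $[\mathfrak m_a,\mathfrak m_a]$ outside $\mathfrak m_a$ is an $\mathcal O$-combination of elements $\epsilon_ax_a$ with $x\in\mathfrak g$, and these lie in $\mathfrak g\otimes\mathcal A$ by (2.7). Hence $\mathfrak k$ is a Lie superalgebra over $\mathcal O$. At $\epsilon=0$ the elements $\epsilon_ax_a$ become $x[t^{N-1}]/w(0)$, and they centrally extend the loop algebras of $\mathfrak{psl}(2|2)$.

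The sum (4.3) is orthogonal, and the form is perfect on each summand. We grade all $N$ factors by the root lattice of $\widehat{\mathfrak d}$, with $\deg\alpha_i=1$ and hence $\deg\beta=4$. This degree is measured by
$$\rho=(2H_{\rm B}+5D)[1]+\tfrac12\sum_{a\le M}(H_{1,a}+H_{3,a})\in\mathfrak k^0.$$
Thus (A2) holds.

### 4.2 q-deformation

Put $q_i=q^{d_i}$ and $q_{\rm B}=q^{s_2}$. For $i=1,3$ let
$$E_{i2}=E_iE_2-q_iE_2E_i,\qquad F_{2i}=F_2F_i-q_i^{-1}F_iF_2.$$
Following [5], we lift the root vectors of $\pm\beta$ to
$$E_{\rm B}=-\frac{q-q^{-1}}{q_{\rm B}-q_{\rm B}^{-1}}\big(E_{32}E_{12}+q_{\rm B}^{-1}E_{12}E_{32}\big),\qquad F_{\rm B}=\frac{q-q^{-1}}{q_{\rm B}-q_{\rm B}^{-1}}\big(F_{21}F_{23}+q_{\rm B}F_{23}F_{21}\big).$$
We quote their relations from sec. 4.2 of [5]. With $V=q_1E_1E_{32}-E_{32}E_1$, they are
$$[E_{\rm B},F_{\rm B}]=\frac{q_{\rm B}^{H_{\rm B}}-q_{\rm B}^{-H_{\rm B}}}{q_{\rm B}-q_{\rm B}^{-1}},\qquad\Delta E_{\rm B}=E_{\rm B}\otimes1+q_{\rm B}^{-H_{\rm B}}\otimes E_{\rm B}+\mathcal T,\tag{4.4}$$
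$$[E_{\rm B},F_1]=0,\qquad[E_{\rm B},F_2]=q_{\rm B}^{-1}Vq_2^{-H_2},\qquad[E_{\rm B},F_3]=q_1(q-q^{-1})E_2E_{12}\,q_3^{H_3},\tag{4.5}$$
where the tail of the coproduct is
$$\begin{aligned}\mathcal T=\frac{q-q^{-1}}{q_{\rm B}}\Big[&Vq_2^{-H_2}\otimes E_2-E_{32}\,q_1^{-H_1}q_2^{-H_2}\otimes E_{12}\\&+(q_3^2-1)E_3\,q_1^{-H_1}q_2^{-2H_2}\otimes E_2E_{12}\Big].\end{aligned}\tag{4.6}$$
Mirror relations hold for $F_{\rm B}$. The property we need is that (4.5), (4.6) and their mirrors have no pole at $s_2=0$.

The affine node adds no further tails. Since $E_{\rm B}$ and $F_{\rm B}$ involve only the nodes $1,2,3$, relation (2.1) gives
$$[E_{\rm B},F_0]=[E_0,F_{\rm B}]=0.\tag{4.7}$$
The classical limits of $E_0,F_0,E_{\rm B},F_{\rm B}$ are Chevalley generators of $\mathfrak g$, and we use them to fix the identification in (4.3). In the factors with $a>M$, the same four symbols denote the Chevalley generators of $\mathrm U_{\epsilon_a\hbar}(\widehat{\mathfrak{sl}}(2))$.

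### 4.3 Contraction limit

As raising generators we take
$$E_0[t^k],\quad E_{\rm B}[t^k]\quad(0\le k<N),\qquad E_{1,a},\quad E_{2,a},\quad E_{3,a}\quad(a\le M).$$
The lowering generators are defined in the same way, and $\mathfrak k^0$ is the Cartan part of (4.3).

**Classical generators.** The modes of $E_0$ and $E_{\rm B}$ generate the positive part of $\mathfrak g\otimes\mathcal A$. In $\mathfrak m_a$, the action of $E_1$ and $E_3$ on $E_2$ gives the four positive odd root vectors at loop level zero. Acting alternately with $E_0[1]$ and $E_{\rm B}[1]$ then gives all $Qz^n$ with $n\ge1$.

The anticommutators of these include non-zero numerical multiples of $s_iE_iz^n$ and $s_iF_iz^n$ for $i=1,3$ and $n\ge1$. Here $s_i$ is a unit, and $[E_i,F_iz^n]=H_iz^n$ supplies the remaining elements. The negative part is generated in the same way. This proves (A1).

**Algebra and coalgebra.** For $j\in\{0,\mathrm B\}$, the element $h[f]$ acts on $E_j[g]$ and $F_j[g]$ as in (2.8), while $H_{1,a}$ and $H_{3,a}$ commute with them. The other generators are eigenvectors of $\mathfrak k^0$ with eigenvalues in $\mathcal O$. By (4.2) and (2.7), $H_{2,a}$ lies in $\mathfrak k^0$.

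There are three kinds of mixed commutators.

- Between two modes, (4.4) and (4.7) give exactly (2.8), with indices $0,\mathrm B$ and $d_i=1$.
- Between $E_{i,a}$ and $F_{j,b}$ with $i,j\in\{1,2,3\}$, relation (2.1) gives an element of $\Lambda^0$, because $d_1,d_2,d_3$ are units.
- For $i=1,2,3$ we have $[E_0[f],F_{i,a}]=0$ and $[E_{\rm B}[f],F_{i,a}]=f(t_a)[E_{\rm B},F_i]_a$. The latter lies in $\Lambda^+\Lambda^0$ by (4.5). The mirror commutators lie in $\Lambda^0\Lambda^-$.

This proves (A3). The coproduct of $E_0[f]$ is (2.9), that of $E_{i,a}$ is (2.2), and
$$\Delta E_{\rm B}[f]=E_{\rm B}[f]\otimes1+\big\langle f\,q^{-\mathsf H_{\rm B}}\otimes\mathsf E_{\rm B}\big\rangle+\sum_{a\le M}f(t_a)\,\mathcal T_a.$$
Together with the mirror formulas this proves (A4). Statements 1 and 2 for (1.3) now follow from sec. 2.2.

**R-matrix.** For the real roots $\pm\beta+n\delta$ of $\mathfrak g$ we have $\mathfrak k_\gamma=\mathfrak g_\gamma\otimes\mathcal A$, and sec. 2.3 gives (2.20) with $d_\gamma=1$. The imaginary factor is (2.18), where $b$ takes $N+2M$ values.

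Every other root $\gamma$ occurs only in the factors with $a\le M$, and one of $\gamma(H_1)$, $\gamma(H_3)$ is a non-zero integer. The action of $H_{1,a}$ or $H_{3,a}$ on the first leg of $X_\gamma$ therefore isolates $X_{\gamma,a}$, which is thus regular by itself. The argument for (2.17) with $m=1$ gives $X_{\gamma,a}=2\hbar\,E_{\gamma,a}\otimes F_{\gamma,a}$ with regular root vectors. By (2.16), the limit of this factor is
$$\Theta^\gamma=\prod_{a\le M}\exp_{-2\hbar\lambda_a\chi_\gamma}\big[2\hbar\,E_{\gamma,a}\otimes F_{\gamma,a}\big],\qquad\chi_\gamma=\begin{cases}+1&\gamma=\pm\alpha_1+n\delta,\\-1&\gamma=\pm\alpha_3+n\delta,\\0&\gamma\text{ odd}.\end{cases}\tag{4.8}$$
The complete universal R-matrix is
$$\begin{aligned}\mathcal R=\Big[\prod^{\rightarrow}_\gamma\Theta^\gamma\Big]&\exp\Big[\frac\hbar2\sum_{a\le M}\lambda_a\big(H_{1,a}\otimes H_{1,a}-H_{3,a}\otimes H_{3,a}\big)\Big]\\ \cdot&\exp\Big[\hbar\big\langle\tfrac12\mathsf H_{\rm B}\otimes\mathsf H_{\rm B}+\mathsf H_\delta\otimes\mathsf D+\mathsf D\otimes\mathsf H_\delta\big\rangle\Big].\end{aligned}\tag{4.9}$$
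The product runs by increasing slope over $\delta$ and the positive real roots of $\widehat{\mathfrak d}$. Its factors are (2.18), (2.20) and (4.8). This proves statement 3 for (1.3).

**Identification.** Take $N=2$, $M=1$, $\lambda_1=1$ and the parameters of sec. 3.1. Then $\bar{\mathfrak k}$ is the loop algebra of (1.1), extended by two central charges and two derivations. This is the affine Poincaré superalgebra of [10, 11].

The generators that involve neither the node 0 nor $D$ generate the Hopf algebra of [5, 6]. The affine node contributes a second copy of $\mathrm K_\xi(\mathfrak{iso}(3))$, attached by deformed Serre relations. For example, the relation $[E_0,[E_0,E_2]]=(q_{\rm B}+q_{\rm B}^{-1}-2)E_0E_2E_0$ becomes
$$[E_{0,\rm A},[E_{0,\rm A},E_2]]=\hbar^2E_{0,\rm C}^2\,E_2.$$

Finally, choose $\ell(\alpha_2)$ close to zero and $0<\ell(\alpha_1)<\ell(\alpha_3)<2\ell(\alpha_1)$. The roots of $\mathfrak d$ then occur in the order used in [5]. By uniqueness of the ordered product, the non-affine version of (4.9) is the R-matrix found there.

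## 5 Conclusion

The contraction of Beisert, Hecht and Hoare lifts to quantum affine algebras. It yields a flat, quasi-triangular deformation of affine maximally extended $\mathfrak{sl}(2|2)$, with the universal R-matrix (4.9). The same argument applies to any number of factors and, in the bosonic case, to every symmetrisable Kac–Moody algebra. In each case only finitely many relations need to be inspected, since the non-degenerate invariant form of the contracted Lie algebra excludes all further divergences.

Our statements concern formal power series in $\hbar$ and the trigonometric R-matrix. We have not studied convergence in representations or the rational limit. For Kac–Moody algebras beyond finite and untwisted affine type, the factors of the imaginary roots are finite, but we have no closed form for them.

To reach the R-matrix of the q-deformed Hubbard model, the reduction of [9–11] must still be quantised. The Hopf algebra of sec. 4.3 is the algebra to which that step would apply.
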